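\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,booktabs}
\usepackage[inner=2.5cm,outer=2.5cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ann}{\mathrm{Ann}}
\DeclareMathOperator{\coker}{coker}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
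\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\bm}{\boldsymbol{m}}

\begin{document}
\title{Embedded points and Hilbert schemes with two Borel-fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ramkumar's theorem, which lists the Hilbert schemes with exactly two Borel-fixed points and describes their components and singularities. The case-by-case computation of versal deformations is replaced by one argument with Koszul relations. It shows that the embedded point of the non-lexicographic Borel-fixed scheme can be followed through every deformation, except in the reducible cases, where this imposes one equation. The cones over Segre varieties then arise from the syzygies of a simpler ideal and from commuting $2\times2$ matrices.
\end{abstract}

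\maketitle

\setcounter{section}{-1}
\section{Introduction}

Every Hilbert scheme $\Hilb^P(\PP^n)$ is connected, by a theorem of Hartshorne \cite{Har}, and is smooth at its lexicographic point, by a theorem of Reeves--Stillman \cite{RS}. Any singularity specializes to a Borel-fixed point, so the number of these points is a rough measure of complexity. Staal \cite{St1} found all the Hilbert schemes with one Borel-fixed point. Singularities first appear when there are two, and this case was settled by Ramkumar \cite{Ram}. The purpose of this paper is to give a simpler proof of his theorem.

Hilbert polynomials of proper subschemes of $\PP^n$ are indexed by partitions $\lambda=(\lambda_1,\dots,\lambda_m)$ with $n\geq\lambda_1\geq\dots\geq\lambda_m\geq1$, through Gotzmann's formula
$$
P_\lambda(t)=\sum_{i=1}^m\binom{t+\lambda_i-i}{\lambda_i-1}.
$$
An exponent in a partition indicates a repeated part.

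\begin{theoremA}[Ramkumar]
Over an algebraically closed field of characteristic $0$, the Hilbert schemes $\Hilb^{P_\lambda}(\PP^n)$ with exactly two Borel-fixed points are the following, where $s\geq0$.
\begin{center}\upshape
\begin{tabular}{llll}
\toprule
 & $\lambda$ & range & geometry\\
\midrule
(i) & $(n^s,1,1,1)$ & $n\geq2$ & smooth\\
(ii) & $(2^s,1,1,1,1)$ & $n=2$ & smooth\\
(iii) & $(n^s,2^q,1)$ & $n\geq3$, $q\geq4$ & smooth\\
(iv) & $(n^s,(d+1)^q,1)$ & $n-2\geq d\geq2$, $q\geq2$ & smooth\\
(v) & $(n^s,(d+1)^q,r+1,1)$ & $n-2\geq d>r\geq2$, $q\geq1$ & irreducible, singular\\
(vi) & $(n^s,(d+1)^q,2,1)$ & $n-2\geq d\geq2$, $q\geq3$ & irreducible, singular\\
(vii) & $(n^s,d+1,1,1)$ & $n-2\geq d\geq1$ & irreducible, singular\\
(viii) & $(n^s,2,2,1)$ & $n\geq3$ & two components\\
(ix) & $(n^s,d+1,2,1)$ & $n-2\geq d\geq2$ & two components\\
\bottomrule
\end{tabular}
\end{center}
All of them are reduced, and every irreducible component is normal and Cohen--Macaulay.
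\end{theoremA}

The full statement, in Section \ref{sec:proof}, also identifies the general members and shows that the singularities of the components are cones over Segre varieties. Case (ix) is printed in \cite{Ram} for $d\geq3$. The value $d=2$ also belongs on the list, and we include it.

The proof in \cite{Ram} works with the Eliahou--Kervaire resolution of the non-lexicographic Borel-fixed ideal $I$. It computes four families of tangent spaces and part of the obstruction space, and then lifts all generators and syzygies of $I$ by explicit formulas in three separate cases. Case (viii) is quoted from Chen--Coskun--Nollet \cite{CCN}, who make another such computation, and a blowup description in case (ix) is quoted from \cite{Ram2}. We use none of these computations or results, and we do not assume the classifications in \cite{St1,St2}.

Our starting point is that, in positive dimension, $V(I)$ is a simpler scheme $V(J)$ with an embedded point. We call a deformation of $I$ \emph{framed} if this structure is deformed along with it. Framed deformations can be written down at once, and their equations are visibly $2\times2$ minors (Proposition \ref{framed}). The main step is Proposition \ref{key}: every deformation has a unique framing, except in cases (viii) and (ix), where a single function $\alpha$ is the obstruction. In those cases the two components are cut out by $\alpha$ and by its annihilator.

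Several ingredients come from earlier work. Chen--Nollet \cite{CN} study embedded points as finite length quotients of an ideal sheaf, and the schemes $V(J)$ are residual flags in the sense of Skjelnes--Smith \cite{SS}. Closest to our approach is the residual Quot scheme recently introduced by Ramkumar \cite{Ram3}; framed deformations are coordinates on its germ. He shows that it is a closed subscheme of the Hilbert scheme, with equality when the latter is smooth \cite[Theorems D and E]{Ram3}. What we add is the determination of its ideal in the singular cases, by an argument that covers the smooth ones as well. That argument is an explicit form of the obstruction theory for relative Quot schemes \cite[\S2.2]{HL}. The description of finite length quotients by commuting matrices is standard; see \cite{JS}, and \cite{DR} for quotients of the ideal of a line.

\section{Preliminaries}

We collect here our conventions and the classical results on which the proof depends.

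\subsection{Notation}
The field $\kk$ is algebraically closed of characteristic $0$. We put $S=\kk[x_0,\dots,x_n]$, with irrelevant ideal $\mm$, and $T=\kk[x_0,\dots,x_{n-1}]$. The Hilbert function and polynomial of an ideal are those of its quotient ring. The empty partition is allowed and corresponds to the unit ideal. Irreducible components carry their reduced structure.

\begin{theorem}[{Fogarty \cite[Theorems 1.4 and 2.4]{Fog}}]\label{fogarty}
If $\lambda=(n^s,\nu)$ and the parts of $\nu$ are less than $n$, then $(f,K)\mapsto fK$ is an isomorphism
$\PP(S_s)\times\Hilb^{P_\nu}(\PP^n)\to\Hilb^{P_\lambda}(\PP^n)$.
The Hilbert schemes of points of $\PP^2$ are smooth.
\end{theorem}

The isomorphism is $\mathrm{GL}(n+1)$-equivariant, and $x_0^s$ is the only Borel-fixed point of $\PP(S_s)$. Thus $\lambda$ and $\nu$ give the same number of Borel-fixed points.

\subsection{Lexicographic ideals}
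If $\lambda$ has $a_j$ parts equal to $j$, the saturated lexicographic ideal with Hilbert polynomial $P_\lambda$ is
\begin{equation}\label{lex}
L(\lambda)=(x_0^{a_n+1},\ x_0^{a_n}x_1^{a_{n-1}+1},\ \dots,\ x_0^{a_n}\cdots x_{n-3}^{a_3}x_{n-2}^{a_2+1},\ x_0^{a_n}\cdots x_{n-2}^{a_2}x_{n-1}^{a_1}).
\end{equation}
It is a smooth point of the Hilbert scheme \cite[Theorem 1.4]{RS}. By Macaulay's theorem \cite{Mac}, a homogeneous ideal $K$ with Hilbert polynomial $P_\lambda$ has the Hilbert function of a lex-segment ideal. That ideal has saturation $L(\lambda)$, so
\begin{equation}\label{macaulay}
\dim K_j\leq\dim L(\lambda)_j\quad\text{for all }j.
\end{equation}

\subsection{Borel-fixed points}
A monomial ideal is \emph{strongly stable} if, together with a monomial $wx_j$, it contains $wx_i$ for all $i<j$. These are exactly the Borel-fixed ideals, and such an ideal is saturated if and only if no minimal generator involves the last variable \cite[\S15.9]{Eis}. The following standard reduction is also the basis of \cite{Ram}.

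\begin{lemma}\label{global}
Suppose that $\HH=\Hilb^{P_\lambda}(\PP^n)$ has exactly two Borel-fixed points $[L(\lambda)]$ and $[I]$. Then every irreducible component contains $[I]$. Let $Z$ be $\HH$, a component, or the scheme-theoretic intersection of two components. If the completed local ring of $Z$ at $[I]$ is reduced, regular, normal, Cohen--Macaulay or Gorenstein, then so is $Z$.
\end{lemma}

\begin{proof}
By Borel's theorem, every non-empty closed Borel-stable subset of $\HH$ contains a fixed point. Since $\HH$ is connected \cite[Corollary 5.9]{Har}, if it is reducible then each component meets another. A fixed point of the intersection is singular on $\HH$, so it is $[I]$. Each of the listed properties can be tested on completed local rings, and the locus in $Z$ where it fails is closed and Borel-stable. This locus misses $[L(\lambda)]$, so it is empty if it misses $[I]$.
\end{proof}

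\subsection{Segre cones}\label{segre}
For $a,b\geq1$ let $\Sigma_{a,b}$ be the affine cone over the Segre embedding of $\PP^a\times\PP^b$. Its ideal is generated by the $2\times2$ minors of a generic $(a+1)\times(b+1)$ matrix. It is normal and Cohen--Macaulay of dimension $a+b+1$, it is singular at the vertex, and it is Gorenstein if $a=b$ \cite[\S7.3]{BH}. We say that a complete local ring has \emph{type} $\Sigma_{a,b}$ if it is a power series ring over the completed local ring of the vertex. A scheme whose completed local ring at a point has this type is, \'etale-locally at that point, the product of $\Sigma_{a,b}$ and an affine space \cite[Corollary 2.6]{Art}.

\section{Classifying the partitions}

We count Borel-fixed points by comparing Hilbert functions. The first lemma is a numerical form of Reeves' procedure of lifting and expanding ideals, for which see \cite{MN}. Its last assertion is due to Staal \cite{St1}.

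Given $\lambda$, let $a$ be the number of parts equal to $1$. Let $\mu$ be obtained by discarding these parts and lowering the others by $1$, so that $P_\mu(t)=P_\lambda(t)-P_\lambda(t-1)$. For a saturated strongly stable ideal $K\subseteq T$ with Hilbert polynomial $P_\mu$, put
$$
\delta(K)=\sum_{j\geq0}\bigl(\dim L(\mu)_j-\dim K_j\bigr),
$$
where $L(\mu)$ is taken in $T$. By \eqref{macaulay} every term is non-negative.

\begin{lemma}\label{count}
The Borel-fixed points of $\Hilb^{P_\lambda}(\PP^n)$ are the ideals $K'S$, where $K'\subseteq T$ is strongly stable of colength $a-\delta(K)$ in some $K$ as above. If $\delta(K)=0$ then $K=L(\mu)$. If $a=0$, or if $\lambda$ has at most two parts, there is only one Borel-fixed point.
\end{lemma}

\begin{proof}
The saturated strongly stable ideals of $S$ are the ideals $K'S$ with $K'\subseteq T$ strongly stable, and $\dim(S/K'S)_t=\sum_{j\leq t}\dim(T/K')_j$. If $K'S$ has Hilbert polynomial $P_\lambda$, the saturation $K$ of $K'$ in $T$ has Hilbert polynomial $P_\mu$. For $K'$ of colength $b$ in such a $K$, the Hilbert polynomial of $K'S$ exceeds that of $L(\mu)S$ by $b+\delta(K)$. By \eqref{lex}, the excess for $L(\lambda)$ is $a$. This proves the first assertion.

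For the second, we show that a strongly stable ideal $K$ with the Hilbert function of an ideal $L$ of the form \eqref{lex} equals $L$. This is clear if $L=(1)$ or $L=(x_0)$. Otherwise we induct on the number of variables plus the number of parts. If $x_0\in L$, then $K$ contains a linear form and hence $x_0$, and we pass to the quotient by $x_0$. If $x_0\notin L$, then $L\subseteq(x_0)$. So $K$ has codimension one, strong stability gives $K\subseteq(x_0)$, and we divide both ideals by $x_0$.

Uniqueness for $a=0$ follows. For $\lambda=(1)$ or $(1,1)$, the monomials outside $K'$ must be $1$, or $1$ and $x_{n-1}$. For $\lambda=(d+1,1)$ with $d\geq1$, the only $K$ is $(x_0,\dots,x_{n-d-1})$, and the monomial of $K$ outside $K'$ must be $x_{n-d-1}$.
\end{proof}

By Theorem \ref{fogarty} it is enough to treat partitions with $\lambda_1<n$. Allowing $r=d$ below puts all the cases into one family.

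\begin{proposition}\label{classify}
Let $\lambda_1<n$. Then $\Hilb^{P_\lambda}(\PP^n)$ has exactly two Borel-fixed points if and only if $\lambda=((d+1)^q,r+1,1)$ with $d\geq r\geq0$ and $q\geq1$, and one of the following holds:
\begin{enumerate}[label=\upshape(\alph*)]
\item $r\geq2$;
\item $r=1$ and $q\neq2$;
\item $r=0$ and $q=1$;
\item $n=2$ and $\lambda=(1^4)$.
\end{enumerate}
With $c=n-d-1$, the non-lexicographic point is
$$
I(\lambda)=(x_0,\dots,x_{c-2})+x_{c-1}(x_{c-1},\dots,x_{n-1})+x_c^q(x_c,\dots,x_{n-r-1}).
$$
\end{proposition}

\begin{proof}
We find the shape of $\lambda$ as in \cite{Ram}. Suppose there are exactly two Borel-fixed points. By Lemma \ref{count}, $\lambda=(\lambda',1)$ where $\lambda'$ has $m'\geq2$ parts. Put $L'=L(\lambda')\cap T$. Delete from the set of monomials of $L'$ the lexicographically last minimal generator of a given degree. What remains spans a strongly stable ideal of colength one in $L'$, and so gives a Borel-fixed point. Hence the minimal generators of $L'$ lie in at most two degrees. If the largest part of $\lambda'$ occurs $q'<m'$ times, then \eqref{lex} has minimal generators of degrees $1$, $q'+1$ and $m'$, so $m'=q'+1$. Thus $\lambda$ has the stated shape.

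Now let $\lambda$ be any partition of this shape. Then
$$
L'=(x_0,\dots,x_{c-1})+x_c^q(x_c,\dots,x_{n-r-1})
$$
has exactly two strongly stable subideals of colength one. They omit $x_{c-1}$ and $x_c^qx_{n-r-1}$, and give $I(\lambda)$ and $L(\lambda)$ respectively. We must decide when there is a third point.

\emph{Suppose $r\geq1$.} Then $a=1$, $\mu=(d^q,r)$ and $L'=L(\mu)$, so a third point is an ideal $K$ with $\delta(K)=1$. If $r\geq2$ or $q=1$ there is none, by Lemma \ref{count} applied to $\mu$. If $r=1$ and $q=2$, take
$$
K=(x_0,\dots,x_{c-2})+x_{c-1}(x_{c-1},\dots,x_{n-2})+(x_c^2).
$$
The monomials of $(x_0,\dots,x_{c-1},x_c^2)$ outside $K$ are the $x_{c-1}x_{n-1}^j$, and those outside $L(\mu)$ are the $x_c^2x_{n-1}^j$. So $K$ has Hilbert polynomial $P_\mu$ and $\delta(K)=1$.

Let $r=1$ and $q\geq3$, and suppose $\delta(K)=1$. By Theorem \ref{fogarty}, $\Hilb^{P_\mu}(\PP^d)$ has only one Borel-fixed point, so $K$ does not contain all of $x_0,\dots,x_{c-1}$. The only non-zero term of $\delta(K)$ is therefore in degree $1$. Factoring out $x_0,\dots,x_{c-2}$, we may assume $c=1$. Then $K_1=0$, $\dim K_2=n$ and $\dim K_3=\binom{n+1}{2}$. List the monomials $w_0,\dots,w_{n-1}$ of $K_2$ so that the indices $m_i$ of their last variables weakly increase. Strong stability gives $m_i\leq i$, and saturation gives $m_{n-1}<n-1$. The monomials $w_ix_j$ with $m_i\leq j\leq n-1$ are distinct, so $\dim K_3>\sum_i(n-i)=\binom{n+1}{2}$, a contradiction.

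\emph{Suppose $r=0$.} Then $L'$ is obtained from $L''=(x_0,\dots,x_{c-1},x_c^q)\subseteq T$ by deleting $x_c^q$. If $q=1$, Lemma \ref{count} shows that every $K'$ has colength two in $L''$. It must omit $x_c$, so it lies in $L'$ and there is no third point. If $q\geq2$, the ideal
$$
(x_0,\dots,x_{c-2})+x_{c-1}(x_{c-1},\dots,x_{n-2},x_{n-1}^2)+(x_c^q)
$$
has colength two in $L''$. It is strongly stable, and so gives a third point, unless $(d,q)=(0,2)$. In that case $\lambda=(1^4)$, and a third point is a strongly stable ideal of colength $4$ in $T$ that contains $x_{n-1}^2$, hence all quadrics. One exists exactly when $n\geq3$.
\end{proof}

\section{Deformation theory}\label{sec:def}

In this section we determine the completed local ring of the Hilbert scheme at $[I(\lambda)]$. The characteristic of $\kk$ plays no role here.

Let $A$ be a complete Noetherian local $\kk$-algebra with maximal ideal $\mm_A$ and residue field $\kk$, and put $S_A=S\otimes A$. A \emph{deformation} of a homogeneous ideal $K\subseteq S$ is a homogeneous ideal $K_A\subseteq S_A$ with image $K$ in $S$, such that every graded piece of $S_A/K_A$ is free. By Nakayama's lemma, $K_A$ is generated by any homogeneous elements of $K_A$ lifting generators of $K$. We need the following form of the comparison theorem of Piene--Schlessinger \cite{PS}.

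\begin{lemma}\label{compare}
Let $n\geq2$ and let $K\subsetneq S$ be saturated. The map from deformations of $K$ to $A$-points of the Hilbert scheme centred at $[K]$ is injective. It is bijective if $H^1_\mm(S/K)_j=0$ for all $j\geq1$.
\end{lemma}

\begin{proof}
A linear non-zerodivisor on $S/K$ remains one on $S_A/K_A$. So $K_A$ is saturated and is determined by its sheaf. Conversely, let $\mathscr K$ be the ideal sheaf of an $A$-point. The hypothesis says that $H^1(\widetilde K(j))=0$ for $j\geq1$, so $H^0(\mathscr K(j))\otimes_A\kk=K_j$ by cohomology and base change. Thus $H^0(\mathscr K(j))$ is a direct summand of $(S_A)_j$, and $\bigoplus_{j\geq1}H^0(\mathscr K(j))$ is a deformation of $K$.
\end{proof}

A \emph{normalized lift} of a list of monomials of the same degree is obtained by adding to each of them an $\mm_A$-linear combination of the monomials of that degree not on the list.

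\begin{lemma}\label{residual}
Let $q\geq1$ and $1\leq p<m$. The deformations of $x_1^q(x_1,\dots,x_p)\subseteq\kk[x_1,\dots,x_m]$ are the following, each listed once. If $p=1$, they are the ideals $(F)$ with $F$ a normalized lift of $x_1^{q+1}$. If $p\geq2$, they are the ideals $f\cdot(l_1,\dots,l_p)$, with $f$ and $(l_1,\dots,l_p)$ normalized lifts of $x_1^q$ and $(x_1,\dots,x_p)$.
\end{lemma}

\begin{proof}
The case $p=1$ is clear. For $p\geq2$, Theorem \ref{fogarty} identifies the Hilbert scheme with the product of a projective space and a Grassmannian. The listed ideals are deformations, and they give each $A$-point centred at our ideal exactly once. By Lemma \ref{compare} there are no others.
\end{proof}

\begin{notation}\label{setup}
Let $\lambda$ be as in (a), (b) or (c) of Proposition \ref{classify}. Put $I=I(\lambda)$, and let $O$ be the completed local ring of $\Hilb^{P_\lambda}(\PP^n)$ at $[I]$. When $n=d+2\geq3$, put $\nn=(x_0,\dots,x_{n-1})\subseteq S$ and $p=n-r-1$, and define $J$ and $e$ as follows:
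$$
\begin{array}{llll}
r\geq1:\quad & I=x_0\nn+x_1^q(x_1,\dots,x_p),\quad & J=(x_0)+x_1^q(x_1,\dots,x_p),\quad & e=1;\\[2pt]
r=0: & I=(x_0,x_1)\nn, & J=(x_0,x_1), & e=2.
\end{array}
$$
In both cases $x_{n-1},x_n$ is a regular sequence on $S/J$. The module $J/I$ is killed by $\nn$, and it is free over $\kk[x_n]$ on the entries of the column vector $\x=(x_0,\dots,x_{e-1})^{\mathsf T}$.
\end{notation}

\begin{lemma}\label{reduce}
The ring $O$ represents the deformations of $I$. It is a power series ring over the corresponding ring for $n=d+2$, the new variables describing the position of a $\PP^{d+2}$ in $\PP^n$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{compare} as in \cite{CCN,Ram}. The ring $S/I$ does not depend on $n$, so we may take $n=d+2$. If $d\geq1$ then $H^1_\mm(S/I)=H^1_\mm(J/I)$, which vanishes in positive degrees. If $d=0$ then $V(I)$ has length $3$, and $\dim(S/I)_j=3$ for $j\geq1$. This proves the first statement. For any $n$, a deformation of $I$ amounts to a normalized lift of $(x_0,\dots,x_{c-2})$ together with a deformation of $I\cap\kk[x_{c-1},\dots,x_n]$. This proves the second.
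\end{proof}

For the rest of the section we assume $n=d+2\geq3$.

\begin{definition}
A \emph{framing} of a deformation $I_A$ of $I$ consists of a normalized lift $h=(h_0,\dots,h_{e-1})^{\mathsf T}$ of $\x$ and $e\times e$ matrices $X_0,\dots,X_{n-1}$ over $\mm_A$, such that the entries of $(x_i-x_nX_i)h$ lie in $I_A$ for $0\leq i\leq n-1$. When $e=1$ we write $z_i$ for the scalar $X_i$ and put $y_i=x_i-z_ix_n$.
\end{definition}

Given a framing, put $J_A=I_A+(h)$. The elements $x_n^jh_a$ span $J_A/I_A$ over $A$. Their images in $S/I$ are linearly independent, so they are part of a homogeneous basis of $S_A/I_A$. We obtain:
\begin{itemize}
\item a deformation $J_A$ of $J$, whose linear forms have the normalized basis $h$;
\item commuting matrices $X_i$ over $\mm_A$; these define an $S_A$-module $M$, free over $A[x_n]$ on a column $\bm$ of $e$ generators of degree one, with $x_i\bm=x_nX_i\bm$;
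\item a graded $S_A$-linear map $\theta\colon J_A\to M$ that lifts $J\to J/I$ and sends $h$ to $\bm$.
\end{itemize}
Conversely, for any such triple $\theta$ is surjective and $\ker\theta$ is a framed deformation of $I$. So framed deformations are the same as triples $(J_A,X,\theta)$.

By the \emph{generic member} of a family over a domain we mean its geometric generic fibre.

\begin{proposition}\label{framed}
Framed deformations of $I$ are represented by a complete local domain $R$.
\begin{enumerate}[label=\upshape\roman*)]
\item If $r=d$, then $R$ is regular. Its generic member is a hypersurface of degree $q+1$ in a hyperplane, together with an isolated point.
\item If $1\leq r<d$, then $R$ has type $\Sigma_{1,n-r-1}$. Its generic member consists of a general hypersurface of degree $q$ and a general $r$-plane in one hyperplane, together with an isolated point.
\item If $r=0$, then $R$ has type $\Sigma_{2,n-1}$ and dimension $4n-2$.
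\end{enumerate}
\end{proposition}

\begin{proof}
Let $r\geq1$. A form $w$ acts on $M$ as $\bar w\,x_n^{\deg w}$, where $\bar w=w(z_0,\dots,z_{n-1},1)$. Since $S_A/(h)=A[x_1,\dots,x_n]$, the choices for $J_A$ are given by $h$ and Lemma \ref{residual}.

In case i) we have $J_A=(h,F)$ and $\theta(F)=vx_n^q\bm$ with $v\in\mm_A$. The only condition, from the Koszul relation, is $\bar hv=\bar F$. It eliminates the coefficient of $x_n^{q+1}$ in $F$.

In case ii) we have $J_A=(h,fl_1,\dots,fl_p)$ and $\theta(fl_i)=v_ix_n^q\bm$ with $v_i\in\mm_A$. The $l_i$ form a regular sequence, $f$ is a non-zerodivisor, and $h$ is a non-zerodivisor modulo the $fl_i$. So the syzygies of $J_A$ are generated by $h\cdot(fl_i)=(fl_i)\cdot h$ and $l_j\cdot(fl_i)=l_i\cdot(fl_j)$. Hence $\theta$ is well defined if and only if the $2\times2$ minors of
$$
\begin{pmatrix}
\bar h&\bar l_1&\cdots&\bar l_p\\
\bar f&v_1&\cdots&v_p
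\end{pmatrix}
$$
vanish. This matrix is generic, because $\bar h$, $\bar l_i$ and $\bar f$ can serve as coordinates in place of the coefficients of the pure powers of $x_n$ in $h$, $l_i$ and $f$.

In both cases, where $\bar h\neq0$ the equations just solve for $v$ or the $v_i$. At the generic point, therefore, the $z_i$ and the coefficients defining $J_A$ are algebraically independent. There $\ker\theta$ consists of the forms in $J_A$ vanishing at $(z_0:\dots:z_{n-1}:1)$, a point off the hyperplane $V(h)$. This gives the generic members.

In case iii) we have $J_A=(h_0,h_1)$. Write
$$
X_i=z_i\,\mathrm{Id}+\begin{pmatrix}\xi_i&\eta_i\\ \zeta_i&0\end{pmatrix},
\qquad\text{so that}\qquad
[X_i,X_j]=\begin{pmatrix}\eta_i\zeta_j-\eta_j\zeta_i&\xi_i\eta_j-\xi_j\eta_i\\ \zeta_i\xi_j-\zeta_j\xi_i&\zeta_i\eta_j-\zeta_j\eta_i\end{pmatrix}.
$$
The $X_i$ commute if and only if the $2\times2$ minors of the $3\times n$ matrix with columns $(\xi_i,\eta_i,\zeta_i)^{\mathsf T}$ vanish. The form $h_a=x_a+\sum_{j=2}^nh_{aj}x_j$ acts on $\bm$ as $x_nH_a$, where
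$$
H_a=X_a+\sum_{j=2}^{n-1}h_{aj}X_j+h_{an}\,\mathrm{Id}.
$$
By the Koszul relation, $\theta$ exists if and only if the bottom row of $H_0$ equals the top row of $H_1$. These two equations express $z_1$ and $z_0$ in terms of the other coordinates. The $3n-4$ coordinates $h_{aj}$ and $z_2,\dots,z_{n-1}$ remain free, so $\dim R=(n+2)+(3n-4)$.

In every case $R$ is a normal local ring, hence a domain.
\end{proof}

We come to the main step. Let $B$ be the quotient of $S_O$ by the universal deformation of $I$.

\begin{proposition}\label{key}
The map $O\to R$ that forgets the framing is surjective, and it is an isomorphism unless $q=r=1$. If $q=r=1$, its kernel is generated by one element $\alpha$. In that case the forms $h$ and $y_i$ of the universal framing lift to $O$ in such a way that
$$
y_ih=\alpha g_i\quad\text{in }B_2,\qquad\text{where }(g_0,\dots,g_{n-1})\equiv(0,\dots,0,x_1x_n)\bmod\mm_O.
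$$
\end{proposition}

\begin{proof}
A framing of the trivial deformation over $\kk[\varepsilon]/(\varepsilon^2)$ has the form $h=\x+\varepsilon u$, $X_i=\varepsilon D_i$, with $x_iu=x_nD_i\x$ in $S/I$. Reading the equation for $i=n-1$ in $S/J$ gives $u=0$, and then all $D_i=0$. Thus the map on tangent spaces is injective, and $R=O/\fa$ for some ideal $\fa$.

Lift the universal framing to a normalized $h$ and matrices $X_i$ over $O$, and put
$$
G_i=(x_i-x_nX_i)h\in B_2^{\oplus e}.
$$
For any choice of lift, the coordinates of the $G_i$ in a basis of $B_2$ generate $\fa$. Indeed, they vanish in $R$. Modulo these coordinates the universal deformation is framed, so the quotient map by them factors through $R$. We also have the identity
$$
(x_j-x_nX_j)G_i-(x_i-x_nX_i)G_j=x_n^2\,[X_j,X_i]\,h.
$$
Since the $x_n^2h_a$ are part of a basis of $B_3$, the entries of $[X_j,X_i]$ lie in $\fa$.

Let $N=\fa/\mm_O\fa$, and let $\Gamma_i$ be the class of $G_i$ in $N\otimes_\kk(S/I)_2^{\oplus e}$. The coefficients of the $\Gamma_i$ span $N$, and the identity becomes
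\begin{equation}\label{cocycle}
x_j\Gamma_i-x_i\Gamma_j=x_n^2\,C_{ji}\,\x,\qquad\text{where $C_{ji}$ is a matrix over $N$ of trace zero.}
\end{equation}

We now improve the lift. If we add to $h$ and $X_i$ terms $u$ and $D_i$ with coefficients in $\fa$, then $\Gamma_i$ changes by the class of $x_iu-x_nD_i\x$. Choose $u$ so that no monomial of $\Gamma_{n-1}$ is divisible by $x_{n-1}$. Then choose the $D_i$ so that no monomial of any $\Gamma_i$ lies in $J$. Modulo $J$, equation \eqref{cocycle} gives $x_{n-1}\Gamma_i=x_i\Gamma_{n-1}$ for $i\leq n-2$. The two sides have no monomial in common, so both vanish. Hence
$$
\Gamma_0=\dots=\Gamma_{n-2}=0,
$$
and $\Gamma_{n-1}$ involves only quadratic monomials $w\notin J$ with $x_{n-1}\nmid w$ and $x_{n-2}w\in J$.

If $r\geq2$, or if $r=0$ and $n\geq4$, then $x_{n-2}$ is a non-zerodivisor on $S/J$ and there is no such $w$. If $r=1$, then $w$ must have the form $x_1^qx_n^j$, which is impossible for $q\geq3$. If $r=0$ and $n=3$, then $\Gamma_2=x_3^2\gamma$ with $\gamma=(\gamma_0,\gamma_1)^{\mathsf T}\in N^{\oplus2}$. For $j=0,1$, equation \eqref{cocycle} reads $x_jx_3^2\gamma=x_3^2C_{j2}\x$, so $\gamma_j=\operatorname{tr}C_{j2}=0$. In all these cases $N=0$, and $\fa=0$ by Nakayama's lemma.

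There remains $q=r=1$. Here $\Gamma_{n-1}$ is the class of $\alpha x_1x_n$ for some $\alpha\in\fa$. So $\fa=(\alpha)$, and the elements $G_0,\dots,G_{n-2}$ and $G_{n-1}-\alpha x_1x_n$ lie in $\alpha\mm_OB_2$, as claimed.
\end{proof}

\begin{proposition}\label{two}
Let $q=r=1$ and $\fc=\Ann(\alpha)$. Then $O$ is reduced and has exactly two minimal primes, $(\alpha)$ and $\fc$. The rings $O/\fc$ and $O/(\fc+(\alpha))$ are regular. The generic member over $O/\fc$ is a disjoint union of a line and an $(n-2)$-plane.
\end{proposition}

\begin{proof}
Let $Y$ be the closure in the Hilbert scheme of the locus of such disjoint unions. It is irreducible of dimension $4n-4$. For $\tau\neq0$, the ideal of
$$
V(x_0,\dots,x_{n-2})\sqcup V(x_0+\tau^2x_n,\ x_1+\tau x_{n-1})
$$
contains the product of the two linear ideals, and in particular $x_0x_{n-1}-\tau x_1x_n$. Its limit as $\tau\to0$ therefore contains $I$ and has the same Hilbert polynomial, so $[I]\in Y$. Let $\fp\subseteq O$ be a prime minimal over the ideal of $Y$. Then $\dim O/\fp=4n-4$, and $\fp$ lies over the generic point of $Y$. If $\alpha\in\fp$, the generic member would lie in $V(h)\cup V(y_0,\dots,y_{n-1})$, the union of a hyperplane and a point. This is impossible, since it spans $\PP^n$ and has no isolated point. So $\alpha\notin\fp$, and $\fc\subseteq\fp$.

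We claim that the tangent space of $O/(\fc+(\alpha))$ has dimension at most $4n-5$. The tangent vectors with all $z_i=0$ form a subspace of codimension at most $n$. Take one of them, with deformation $I_\varepsilon$, and define $\varphi\in\Hom(I,S/I)_0$ by $w+\varepsilon\varphi(w)\in I_\varepsilon$. Along this vector we have $y_i=x_i$, and we can write
$$
h=x_0+\varepsilon u,\qquad g_i=\varepsilon u_i\quad(i\leq n-2),\qquad g_{n-1}=x_1x_n+\varepsilon u_{n-1}.
$$
Since $\alpha$ maps to zero, $x_ih\in I_\varepsilon$. Since $\alpha(y_ig_j-y_jg_i)=0$ in the free module $B_3$, the coordinates of $y_ig_j-y_jg_i$ lie in $\fc$, and so $x_ig_j-x_jg_i\in I_\varepsilon$. This gives the following equations in $S/I$:
\begin{align*}
\varphi(x_0x_i)&=x_iu &&(0\leq i\leq n-1),\\
x_iu_j&=x_ju_i &&(0\leq i,j\leq n-2),\\
x_n\varphi(x_1x_i)&=x_iu_{n-1}-x_{n-1}u_i &&(0\leq i\leq n-2).
\end{align*}
Read them modulo $\nn^2$, which contains $I$. The second shows that $u_0,\dots,u_{n-2}\in\nn$. The other two then become $\varphi(x_0x_i)\equiv\beta x_ix_n$ and $\varphi(x_1x_i)\equiv\beta'x_ix_n$, where $\beta$ and $\beta'$ are the coefficients of $x_n$ in $u$ and of $x_n^2$ in $u_{n-1}$. Comparing the two expressions for $\varphi(x_0x_1)$ gives $\beta=\beta'=0$.

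Thus $h$ does not involve $x_n$, and $I_\varepsilon$ is generated by $h\nn$ and by lifts of $x_1^2,\dots,x_1x_{n-2}$ that involve only $x_1,\dots,x_{n-1}$. Since $I_\varepsilon+(h)$ is a deformation of $J$, these lifts generate a deformation of $x_1(x_1,\dots,x_{n-2})\subseteq\kk[x_1,\dots,x_{n-1}]$. It has $2(n-2)$ parameters by Lemma \ref{residual}, and $h$ has $n-1$. As $n+2(n-2)+(n-1)=4n-5$, the claim follows.

So $O/\fc$ has embedding dimension at most $4n-4$, and its quotient $O/\fp$ has dimension $4n-4$. Hence $O/\fc$ is regular, $\fc=\fp$, and $\alpha$ is part of a regular system of parameters of $O/\fc$. If $\alpha b\in\fc$, then $b\in\fc$ because $\fc$ is prime, and so $\alpha b=0$. Thus $(\alpha)\cap\fc=0$. Finally, $(\alpha)$ is prime because $R$ is a domain. Counting the $z_i$ and the coefficients of $J_A$ gives $\dim R=11$ for $n=3$ and $\dim R=5n-5$ for $n\geq4$. This exceeds $4n-4$, so $(\alpha)$ does not contain $\fc$.
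\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We can now state and prove the theorem in full. Two smooth components are said to meet \emph{transversely} if their scheme-theoretic intersection is smooth. The \emph{type} of a Hilbert scheme, or of a component, is that of its completed local ring at the non-lexicographic Borel-fixed point (\S\ref{segre}).

\begin{theoremA}
The scheme $\HH=\Hilb^{P_\lambda}(\PP^n)$ has exactly two Borel-fixed points if and only if $\lambda$ is one of the partitions \textup{(i)--(ix)} of the introduction. In these cases $\HH$ is reduced, and its components are normal and Cohen--Macaulay. In what follows, general members and the blowup are described for $s=0$; in general $\HH$ is the product of that Hilbert scheme with $\PP(S_s)$.
\begin{itemize}[itemsep=1ex]
\item In cases \textup{(i)--(iv)}, $\HH$ is smooth and irreducible. Its general member is:
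\begin{enumerate}
\item[\textup{(i)}] three points;
\item[\textup{(ii)}] four points of the plane;
\item[\textup{(iii)}] a plane curve of degree $q$ and an isolated point;
\item[\textup{(iv)}] a hypersurface of degree $q$ in a $\PP^{d+1}$ and an isolated point.
\end{enumerate}
\item In cases \textup{(v)--(vii)}, $\HH$ is irreducible and singular.
\begin{enumerate}
\item[\textup{(v)}] The general member consists of a hypersurface of degree $q$ and an $r$-plane, meeting transversely in a $\PP^{d+1}$, and an isolated point. The type is $\Sigma_{1,d-r+1}$. For $d=n-2$ this is the cone over $\PP^1\times\PP^{n-r-1}$.
\item[\textup{(vi)}] The same holds with $r=1$.
\item[\textup{(vii)}] The general member is a $d$-plane and two isolated points. The type is $\Sigma_{2,d+1}$. For $d=n-2$ this is the cone over $\PP^2\times\PP^{n-1}$. If $d=1$, and in particular if $n=3$, then $\HH$ is Gorenstein.
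\end{enumerate}
\item In cases \textup{(viii)} and \textup{(ix)}, $\HH$ has exactly two components $\YY_1$ and $\YY_2$, and $\YY_1$ is smooth.
\begin{enumerate}
\item[\textup{(viii)}] The general member of $\YY_1$ is a pair of skew lines, and that of $\YY_2$ is a conic and an isolated point. The component $\YY_2$ is smooth and meets $\YY_1$ transversely.
\item[\textup{(ix)}] The general member of $\YY_1$ is a disjoint union of a $d$-plane and a line. If $d=n-2$, then $\YY_1$ is the blowup of $\GG(1,n)\times\GG(n-2,n)$ along $\{(L,\Lambda):L\subseteq\Lambda\}$. The general member of $\YY_2$ consists of a $d$-plane, a line meeting it in one point, and an isolated point. The type of $\YY_2$ is $\Sigma_{1,d}$. For $d=n-2$ this is the cone over $\PP^1\times\PP^{n-2}$.
\end{enumerate}
\end{itemize}
\end{theoremA}

By Theorem \ref{fogarty} we may assume $s=0$. The list is then Proposition \ref{classify}. The partitions there with $r<d$ are (v), (vi), (vii) and (ix). Those with $r=d$ are (i)--(iv) and (viii); the $q$ of (iii) and (iv) is called $q+1$ there. By Lemma \ref{reduce}, the descriptions of $O$ and of its generic members in Section \ref{sec:def} carry over from $n=d+2$ to all $n$.

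Completion is faithfully flat. So each minimal prime of $O$ lies over the generic point of a component of $\HH$, and by Lemma \ref{global} every component arises in this way.

\begin{proof}[Proof of Theorem A (i), (ii)]
For $n=2$, smoothness is Theorem \ref{fogarty}. In case (i) it follows for all $n$ by Lemmas \ref{reduce} and \ref{global}. Being smooth and connected, $\HH$ is irreducible. The reduced subschemes form a non-empty open subset.
\end{proof}

\begin{proof}[Proof of Theorem A (iii)--(vii)]
By Proposition \ref{key} we have $O=R$ when $n=d+2$. So $O$ is a domain and $\HH$ is irreducible. Proposition \ref{framed} shows that $O$ is regular in cases (iii) and (iv), and has the stated type in the others. Smoothness, normality, and the Cohen--Macaulay and Gorenstein properties follow from \S\ref{segre} and Lemma \ref{global}. Proposition \ref{framed} also gives the general members in cases (iii)--(vi). In case (vii) with $n=d+2$, the unions of a $d$-plane and two isolated points form a family of dimension $2(n-1)+2n=\dim R$, which is therefore dense.
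\end{proof}

\begin{proof}[Proof of Theorem A (viii), (ix)]
Here $q=r=1$. By Proposition \ref{two}, $O$ is reduced with two minimal primes, $\fc$ and $(\alpha)$. They lie over different components, because only the second has a generic member with an isolated point. So $\HH$ has exactly two components $\YY_1$ and $\YY_2$. The completed local rings of $\YY_1$, $\YY_2$ and $\YY_1\cap\YY_2$ at $[I]$ are $O/\fc$, $O/(\alpha)$ and $O/(\fc+(\alpha))$. Propositions \ref{framed}, \ref{key} and \ref{two}, together with Lemma \ref{global}, now give everything except the blowup.

Let $d=n-2\geq2$. Following the strategy of \cite{CCN,Ram2}, we construct a bijective morphism from the blowup to $\YY_1$. For $(L,\Lambda)\in\GG(1,n)\times\GG(n-2,n)$, let $W$ be the two-dimensional space of linear forms vanishing on $\Lambda$. Restricting the Koszul presentation of $\II_\Lambda$ to $L$ gives an exact sequence
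$$
\textstyle\bigwedge^2W\otimes\OO_L(-2)\xrightarrow{\ \sigma\ }W\otimes\OO_L(-1)\longrightarrow\II_\Lambda\otimes\OO_L\longrightarrow0.
$$
As $(L,\Lambda)$ varies, $\sigma$ is a section of a vector bundle $E$ of rank four, and its zero scheme is the flag variety $\{L\subseteq\Lambda\}$. The blowup is thus the closure of the graph of $[\sigma]$ in the bundle of lines in $E$. Its points are triples $(L,\Lambda,[\psi])$ with $\psi\neq0$ and $\sigma\in\kk\psi$.

For such a triple, $\coker\psi$ is a quotient of $\II_\Lambda$. Since $\psi$ is always an injective map of sheaves, these quotients form a flat family with Hilbert polynomial $2t-(t-1)=t+1$. The kernels $\II_Z$ of the maps $\II_\Lambda\to\coker\psi$ therefore define a morphism from the blowup to $\HH$. It sends a disjoint pair to $L\sqcup\Lambda$, so its image is $\YY_1$.

The scheme $Z$ determines the triple. Indeed, $\Lambda$ is the only component of $Z$ of dimension $d$, the line $L$ is the support of $\II_\Lambda/\II_Z$, and the image of $\psi$ is the kernel of $W\otimes\OO_L(-1)\to\II_\Lambda/\II_Z$. So the morphism is a bijection onto the smooth variety $\YY_1$. In characteristic $0$ it is an isomorphism, by Zariski's main theorem.
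\end{proof}

\end{document}
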